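\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\DeclareMathOperator{\val}{val}

\title{The existence of pyramidal Steiner triple systems over large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is called pyramidal if it acts on some Steiner triple system by fixing $f$ points and permuting the other $v-f$ points regularly. We characterize the pyramidal groups of sufficiently large order, with no restriction on $f$.

Apart from finitely many groups and their direct products with elementary abelian $2$-groups, a group is pyramidal exactly when it satisfies three divisibility conditions and, for each subgroup of index $2$, one inequality. For the remaining products we give a criterion in terms of a bounded quotient. The proof lifts a weighted difference family from a quotient over which the involutions are quasirandomly distributed.
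\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ consists of $v$ \emph{points} and a collection of $3$-subsets, the \emph{blocks}, covering every $2$-subset exactly once; see \cite{CR} for background. It is \emph{$f$-pyramidal} over a group $G$ if $G$ is a group of automorphisms that fixes $f$ points and is sharply transitive on the others. In this case $f$ is the number of involutions of $G$ \cite{BRT}, so the group determines both $f$ and $v=|G|+f\geq 2f+1$. We call $G$ \emph{pyramidal} if such a system exists. The basic problem of the subject is to decide which groups are pyramidal.

The problem has been approached through direct constructions in selected families of groups. For $f=0$, Peltesohn \cite{Pe} settled the cyclic groups. For $f=1$, the orders attained by cyclic, abelian and dicyclic groups were found in \cite{PR,Bu01,Mi}, and further groups were treated in \cite{BBRT}. The orders attained for $f=3$ were determined in \cite{BRT}. Chang, Traetta and Zhou then found all parameters with $f>3$ that are attained by some abelian group.

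\begin{theorem}[\cite{CTZ}]\label{abelian}
Let $3<f<v$. Some abelian group of order $v-f$ with $f$ involutions is pyramidal if and only if $f=2^m-1$ and $v-f=2^mu$, where $u\equiv1\pmod 3$, or $m$ is even and $3\mid u$, or $m$ is odd and $9\mid u$.
\end{theorem}

We consider arbitrary groups over the whole range $v\geq 2f+1$. Write
\[
I=I(G)=\{x\in G: x^2=1\},\qquad S=S(G)=G\setminus I .
\]
Our main result is the following.

\begin{theorem}\label{main}
There is a constant $c$ with the following property. Let $G$ be a finite group with $f$ involutions which is not of the form $H\times\Z_2^k$ with $|H|<c$ and $k\geq0$. Then $G$ is pyramidal if and only if all of the following hold:
\begin{enumerate}[label=$(\alph*)$]
\item $f=0$ or $f\equiv1,3\pmod 6$;
\item $G$ has at least $e$ subgroups of order $3$, where $e\in\{0,1,2\}$ is the residue of $|S|/2$ modulo $3$;
\item $|S\setminus M|\equiv0\pmod 4$ for every subgroup $M$ of index $2$;
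\item $|S\setminus M|\leq 2|S\cap M|$ for every subgroup $M$ of index $2$.
\end{enumerate}
\end{theorem}

Condition $(d)$ is automatic when $v\geq5f+4$. Below this bound more than a quarter of $G$ lies in $I$, and divisibility no longer decides the problem. Example \ref{ex} gives pairs of groups with the same $f$ and $v$, both satisfying $(a)$--$(c)$, of which only one is pyramidal. The point of Theorem \ref{main} is that $(d)$ is the only further obstruction.

The excluded groups form finitely many sequences $H\times\Z_2^k$, which are handled by our second result. A \emph{pair} of a group $G$ is a set $\{x,x^{-1}\}$ with $x\in S(G)$. A \emph{triple} is an element $(x,y,z)\in G^3$ with $xyz=1$. A pair \emph{occurs} in a triple once for each entry belonging to it.

\begin{theorem}\label{products}
Let $H$ be a finite group and let $k$ be sufficiently large in terms of $H$. Then $H\times\Z_2^k$ is pyramidal if and only if it satisfies $(a)$ and there are a set $O$ of pairs of elements of order $3$ in $H$, and a multiset $\cM$ of triples with entries in $S(H)$, such that
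\begin{enumerate}
\item each pair in $O$ occurs $2^k-1$ times in $\cM$, and each other pair of $H$ occurs $2^k$ times;
\item each pair not in $O$ occurs in a triple of $\cM$ whose other two entries are distinct.
\end{enumerate}
For such $k$, the answer depends only on $H$ and on the parity of $k$.
\end{theorem}

Together, the two theorems decide the problem for all but finitely many groups. Some exceptions to Theorem \ref{main} are unavoidable, since $\Z_9$ satisfies $(a)$--$(d)$ and is not pyramidal \cite{Pe}. We do not compute $c$, so nothing is claimed about any particular small group.

In method, the closest earlier work concerns complete mappings between three subsets of a group. M\"uyesser and Pokrovskiy \cite{MP} treated sets close to random ones. Lu, Wang and Zhang \cite{LWZ} treated arbitrary sets above a sharp density threshold, which is $3/4$ for groups of even order. Our sets have small density and may have to avoid half of the group, so in Section \ref{sec:lift} we prove a version for quasirandom sets and use it to lift difference families from a quotient. In Section \ref{sec:DF} we describe how the involutions are distributed over a suitable bounded quotient, and we solve the problem in that quotient. Theorems \ref{main} and \ref{products} are deduced in Section \ref{sec:proof}. The next section collects the notation and the results we quote.

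\section{Preliminaries}

Groups are written multiplicatively, $G'$ is the derived subgroup, and $G^2$ is the subgroup generated by the squares. A triple $(x,y,z)$ is \emph{proper} if $x^{\pm1},y^{\pm1},z^{\pm1}$ are six distinct elements. They are then the differences of the base block $\{1,x^{-1},z\}$. A subset of $G$ is \emph{symmetric} if it is closed under inversion, and \emph{decomposable} if it is a disjoint union of such sets of six elements.

Thus a $(G,\{2^f,3^e\},3,1)$-difference family (DF) amounts to a decomposition of the set obtained from $S$ by deleting the nonidentity elements of $e$ subgroups of order $3$.

\begin{theorem}[{\cite[Theorem 2.1]{BRT}}]\label{DF}
A nontrivial group $G$ with $f$ involutions is pyramidal if and only if $(a)$ holds and there is a $(G,\{2^f,3^e\},3,1)$-DF for some $e\geq0$.
\end{theorem}

\begin{lemma}\label{nec}
Every nontrivial pyramidal group satisfies $(a)$--$(d)$.
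\end{lemma}
\begin{proof}
Take a DF as in Theorem \ref{DF}. Each triple covers three pairs, so the number of deleted subgroups is congruent to $|S|/2$ modulo $3$. This gives $(b)$. A subgroup $M$ of index $2$ contains all elements of order $3$. A triple not contained in $M$ covers four elements of $S\setminus M$ and two of $S\cap M$. This gives $(c)$ and $(d)$.
\end{proof}

\begin{rem}\label{free}
If $X$ is a symmetric subset of a group $\Gamma$ with $|X|=|\Gamma|/2$, and $X$ contains no triple, then $\Gamma\setminus X$ is a subgroup. Indeed $xX=\Gamma\setminus X$ for all $x\in X$, so $\Gamma\setminus X=XX$ is the stabilizer of $X$ under left multiplication.
\end{rem}

From now on we work with sequences of groups whose orders tend to infinity. We suppress the index, and all asymptotic notation refers to the sequence. For a complex function $h$ on a group $N$, put
\[
\|h\|=\max_{|u|,|w|\leq1}\big|\E_{a,b\in N}\,u(a)h(a^{-1}b)w(b)\big|,
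\]
where $u,w$ are complex functions on $N$. This norm is invariant under translations, automorphisms and inversion. It therefore makes sense on any coset of $N$ in a group in which $N$ is normal. A subset $X$ of such a coset is \emph{uniform of density} $\rho$ if $\|1_X-\rho\|=o(1)$. Changing $o(|N|)$ elements does not affect this property. The following facts are standard.

\begin{lemma}\label{unif}
Let $|N|=n$.
\begin{enumerate}
\item $\|h\|^4\leq\E_g|\E_a h(ag)\overline{h(a)}|^2$.
\item In a fixed oriented simple graph, give each vertex $i$ a set $W_i\subseteq N$ and each arc $ij$ a uniform set $X_{ij}$. For independent uniformly random $g_i\in N$, the probability that all $g_i\in W_i$ and all $g_i^{-1}g_j\in X_{ij}$ differs by $o(1)$ from the product of the densities of all these sets.
\item Let $X_1,X_2,X_3$ be uniform of densities $\rho_1,\rho_2,\rho_3$. For all but $o(n)$ elements $x$, the equation $xx_2x_3=1$ has $(\rho_2\rho_3+o(1))n$ solutions with $x_i\in X_i$. For every $g$, the equation $x_1x_2x_3=g$ has $(\rho_1\rho_2\rho_3+o(1))n^2$ such solutions.
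\item A uniform set of density $\rho$ has density $\rho+o(1)$ in each coset of a subgroup of bounded index.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the Cauchy--Schwarz inequality twice. For (2), replace the functions $1_{X_{ij}}$ by constants one at a time, each time fixing all variables other than $g_i,g_j$. The definition of the norm gives $\E_x|\E_y1_{X_2}(y)(1_{X_3}-\rho_3)((xy)^{-1}g)|=o(1)$, which implies (3). For (4), let $u$ and $w$ be the indicator functions of the subgroup and the coset.
\end{proof}

We also need four results from the literature.

\begin{theorem}[\cite{Ne}]\label{neumann}
If $G$ has at least $\varepsilon|G|$ conjugacy classes, then it has a normal subgroup $K$ such that $[G:K]$ and $|K'|$ are bounded in terms of $\varepsilon$.
\end{theorem}

\begin{theorem}[\cite{Ga}]\label{gallagher}
Every element of $N'$ is a product of at most $1+\log_4|N|$ commutators.
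\end{theorem}

\begin{theorem}[\cite{MR}; see also \cite{EGJ}]\label{molloy}
Let $\Delta$ be sufficiently large. If a $3$-uniform hypergraph has maximum degree at most $\Delta$, and any two edges share at most one vertex, then its edges can be partitioned into at most $\Delta+\Delta^{3/4}$ matchings.
\end{theorem}

\begin{theorem}[\cite{Va}]\label{valiant}
For every $r$ there is a digraph with $r$ inputs, $r$ outputs and $O(r)$ nodes and arcs, in which any set of inputs can be joined to any equally large set of outputs by node-disjoint directed paths.
\end{theorem}

\section{Lifting a difference family from a quotient}\label{sec:lift}

\subsection{Complete mappings between uniform sets}

Let $X_1,X_2,X_3$ be subsets of a group $N$ of order $n$. Let $\cH$ be the hypergraph on their disjoint union whose edges are the triples in $X_1\times X_2\times X_3$. Put $\epsilon_1=(1,0)$, $\epsilon_2=(0,1)$ and $\epsilon_3=(-1,-1)$. The \emph{value} of a vertex $x\in X_i$ is
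\[
(xN',\epsilon_i)\in N/N'\times\Z^2,
\]
and this group is written additively. The value of a set of vertices is the sum of their values. A set is \emph{null} if its value is zero. Every edge is null, and a null set meets the three parts equally.

\begin{prop}\label{HP}
Fix $\delta>0$. Suppose that $X_1,X_2,X_3$ are uniform of density $\rho\geq\delta$, that every vertex of $\cH$ has degree at least $\delta n$, and that the vertex set is null. If $n$ is large, then $\cH$ has a perfect matching.
\end{prop}

We keep these hypotheses in the next three lemmas. An \emph{absorber} for a set $L$ of vertices is a set $A$, disjoint from $L$, such that both $A$ and $A\cup L$ have perfect matchings. The first lemma combines a transformer in the sense of \cite{BKLO} with the use of commutators in \cite{MP}. Replacing unavailable group elements by short configurations of available ones is also a feature of \cite{LWZ}.

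\begin{lemma}\label{absorber}
Every null set $L$ of size $O(\log n)$ has an absorber of size $O(\log n)$ avoiding any given $o(n)$ vertices.
\end{lemma}
\begin{proof}
A \emph{cycle} is a sequence of distinct vertices $x_1,\dots,x_\ell$ with $\ell\in\{6,9\}$, $x_i\in X_i$ and $x_1\cdots x_\ell=1$. Here and below, subscripts of $X$ are read modulo $3$. We first find an absorber of bounded size for a cycle.

For $i\in\Z_\ell$ put $a_i=x_1\cdots x_i$. Introduce variables $z_i,b_i\in N$, where all $b_i$ with $3\mid i$ are the same variable. Give $a_i$ and $b_i$ level $i$, and $z_i$ level $i+1$, modulo $3$. Consider the arcs
\[
a_i\to z_i\to a_{i-1},\qquad b_i\to z_i\to b_{i-1},\qquad z_i\to z_{i+1},\qquad b_{i-1}\to b_i .
\]
Label an arc $p\to q$ by $p^{-1}q$, and require the label to lie in $X_j$, where $j$ is the level of $q$. The labels of a directed triangle then form an edge of $\cH$.

The arcs meeting the $a_i$ restrict each $z_i$ to a set whose size is the degree of $x_i$. The other arcs form a simple graph on the variables. By Lemma \ref{unif}(2), the requirements hold for a proportion of the assignments that is bounded away from zero. Under a random assignment each label is uniformly distributed. Two labels of the same level agree with probability $1/n$, because some variable lies on exactly one of the two arcs. So we can choose an assignment whose labels are distinct vertices outside the cycle and the forbidden set.

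Let $A$ be the set of labels. The triangles $a_iz_iz_{i+1}$ and $b_{i-1}b_iz_i$ partition $A$. The triangles $a_{i-1}a_iz_i$, $b_iz_iz_{i+1}$ and $b_0b_{3j+1}b_{3j+2}$ partition $A\cup\{x_1,\dots,x_\ell\}$. Thus $A$ is an absorber.

Now call an element of $X_1\times X_2\times X_3$ with product $g$ a \emph{$g$-path}. By Lemma \ref{unif}(3), for each $g\in N$ there is a $g$-path avoiding any given $o(n)$ vertices. Split $L$ into paths. Their total product lies in $N'$. By Theorem \ref{gallagher}, we can append $O(\log n)$ new paths, in groups of four with products $g^{-1},h^{-1},g,h$, to get disjoint paths $Q_1,\dots,Q_s$ with total product $1$. The appended paths can be paired into cycles of length $6$.

Let $h_i$ be the product of $Q_1,\dots,Q_i$. For $i\in\Z_s$, choose a new $h_i$-path $P_i$ and a new $h_i^{-1}$-path $\bar P_i$. Let $W$ be the set of all new vertices. The cycles $P_i\bar P_i$ and the cycles of appended paths partition $W$, while the cycles $P_{i-1}Q_i\bar P_i$ partition $W\cup L$. Hence $W$, together with disjoint absorbers for all these cycles, is an absorber for $L$.
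\end{proof}

The next lemma provides an omni-absorber, in the terminology of \cite{DP}.

\begin{lemma}\label{omni}
For every set $R$ of at most $n^{0.96}$ vertices, there is a set $A$ of $o(n)$ vertices, disjoint from $R$, which is an absorber for every null subset of $R$.
\end{lemma}
\begin{proof}
Write $N/N'$ as a direct sum of nontrivial cyclic groups $\langle g_s\rangle$ of orders $m_s$. Take as formal \emph{symbols} $\epsilon_1,\epsilon_2$ and all $[2^jg_s]$ with $2^j\leq m_s$. There are $O(\log n)$ of them. A \emph{word} is an integer combination of symbols. Using binary expansions of integers in $[0,m_s)$, represent the value of each $r\in R$ by a word $w_r$ with coefficients in $\{0,\pm1\}$. The \emph{relations} are the words $2[2^jg_s]-[2^{j+1}g_s]$, the binary expansions of the $m_sg_s$, and the negatives of these words.

If $L\subseteq R$ is null, then $\sum_{r\in L}w_r$ can be turned into the zero word by adding $O(|R|\log n)$ relations. Indeed, the coefficients of $\epsilon_1,\epsilon_2$ already vanish. For each $s$, subtract the expansion of $m_sg_s$ at most $|R|$ times, so that the coefficients $c_j$ of the symbols $[2^jg_s]$ satisfy $\sum c_j2^j=0$. The lowest nonzero $c_j$ is then even and is not the last coefficient, so one relation decreases $\sum|c_j|$. Repeat this step until all $c_j$ vanish.

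A \emph{wire} of value $b$ consists of two disjoint sets $D,\bar D$ of bounded size with values $b,-b$. For every symbol $b$ there are wires of values $\pm b$ avoiding any given $o(n)$ vertices: each set can be formed from at most two vertices and a suitable path. We now choose disjoint wires outside $R$ and \emph{mark} certain null sets. For every wire, we mark $D\cup\bar D$.

For each $r\in R$, write $w_r$ as a sum of signed symbols and take a wire $(D_i,\bar D_i)$ for each term. Mark $\{r\}\cup\bigcup_i\bar D_i$. Do the same for $O(|R|\log n)$ copies of each relation, marking $\bigcup_i\bar D_i$. Call all these sets $D_i$ \emph{tokens}.

For each symbol $b$, take a digraph from Theorem \ref{valiant} with an input for each token of a term $b$ and an output for each token of a term $-b$. Give each node $p$ a wire $(D_p,\bar D_p)$ of value $b$. Mark $D_p\cup\bar D_q$ for each arc $p\to q$. Also mark $D\cup\bar D_p$ if $p$ is the input of the token $D$, and $D\cup D_p$ if $p$ is its output.

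Let $W$ be the union of the wires, and let $L\subseteq R$ be null. We claim that marked sets partition $W\cup L$. Use the marked sets of the elements of $L$ and of relations cancelling $\sum_{r\in L}w_r$. Among their tokens, $b$ and $-b$ appear equally often for each symbol $b$. Cover these tokens by the marked sets along disjoint paths in the digraphs. Each remaining wire is untouched, and is a marked set itself.

There are $|R|(\log n)^{O(1)}$ marked sets, each of size $O(\log n)$. By Lemma \ref{absorber} they have disjoint absorbers outside $R\cup W$. The union of $W$ and these absorbers is the required set $A$.
\end{proof}

\begin{lemma}\label{almost}
Delete $o(n)$ vertices from $\cH$, equally many from each part. The remaining hypergraph has a matching missing at most $n^{4/5}$ vertices.
\end{lemma}
\begin{proof}
We first construct nonnegative edge weights of size $O(1/n)$ which sum to $1$ at every vertex. By Lemma \ref{unif}(3), all but $o(n)$ vertices have degree $(\rho^2+o(1))n$. Call these vertices \emph{typical}, and call an edge typical if its vertices are. For each other vertex, spread weight $1$ evenly over its edges whose other two vertices are typical. There are at least $\delta n/2$ such edges, so each typical vertex receives weight $o(1)$. Give each typical edge weight $1/(\rho^2n)$.

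Let $\beta(x)$ be $1$ minus the total weight at a typical vertex $x$, and put $\|\beta\|_1=n^{-1}\sum|\beta(x)|$. Then $\|\beta\|_\infty=o(1)$. The sum of $\beta$ is the same on each part, and we make it zero by adding a constant to the weights of the typical edges.

Now add $(\beta(x)+\beta(y)+\beta(z))/(\rho^2n)$ to each typical edge $xyz$. The new error at $y$ is
\[
o(1)\beta(y)-\frac1{\rho^2n}\sum_{xyz\text{ typical}}\big(\beta(x)+\beta(z)\big).
\]
The second term is $O(\|\beta\|_1)$ for every $y$. Its mean absolute value is $o(1)\|\beta\|_\infty$, because the typical vertices of each part form a uniform set and $\beta$ sums to zero on each part. After making the sums zero again, the new error $\beta'$ satisfies
\[
\|\beta'\|_1\leq o(1)\|\beta\|_\infty,\qquad \|\beta'\|_\infty\leq O(\|\beta\|_1)+o(1)\|\beta\|_\infty ,
\]
with bounds independent of $\beta$. Two such rounds multiply $\|\beta\|_\infty$ by $o(1)$. The process therefore converges, and changes each weight by $o(1/n)$ in total. This gives the desired weights, all at most $C/n$ for a constant $C$.

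Keep each edge independently with probability $n/C$ times its weight. By Chernoff's bound, all degrees are $n/C+O(n^{2/3})$ with high probability. The largest matching provided by Theorem \ref{molloy} then misses $O(n^{3/4})$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{HP}]
Put each vertex in $R$ independently with probability $n^{-1/20}$, and then enlarge $R$ to meet the parts equally. With high probability $|R|\leq n^{0.96}$, and each vertex lies in at least $\delta n^{0.9}/2$ edges whose other vertices are in $R$. Take $A$ from Lemma \ref{omni}; it has a perfect matching, so it is null. By Lemma \ref{almost}, some matching outside $R\cup A$ misses at most $n^{4/5}$ vertices there. Cover these greedily by disjoint edges with two vertices in $R$. The unused part $L$ of $R$ is null, so $A\cup L$ has a perfect matching.
\end{proof}

\subsection{The lifting theorem}

Let $N$ be a normal subgroup of $G$, where $n=|N|\to\infty$ and $\Gamma=G/N$ is a fixed group. Fix $\sigma\colon\Gamma\to[0,1]$ with $\sigma(C^{-1})=\sigma(C)$, and let $D$ be the union of the cosets on which $\sigma$ is positive. Let $T\subseteq S\cap D$ be a symmetric set such that $T\cap C$ is uniform of density $\sigma(C)$ for every coset $C$.

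The \emph{type} of a triple of $G$ is its image in $\Gamma^3$. Fix a set $\cA$ of types with entries in the support of $\sigma$. An \emph{$\cA$-labelling} is a map $\phi\colon D\to\R/\Z$ such that $\phi(x^{-1})=\phi(x)$, and $\phi(x)+\phi(y)+\phi(z)=0$ for every triple of $G$, proper or not, with type in $\cA$. Write $\phi(T)$ for the sum of $\phi$ over one element from each pair in $T$.

The weights in the next theorem are a fractional counterpart of Buratti's strong difference families \cite{Bu99}.

\begin{theorem}\label{lift}
The set $T$ is decomposable for large $n$ if the following hold.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item There are fixed weights $\lambda_\tau>0$, for $\tau=(C_1,C_2,C_3)\in\cA$, such that
\[
\sum_{\tau\in\cA}\lambda_\tau\sum_{i=1}^3\big(1_{\{C_i\}}+1_{\{C_i^{-1}\}}\big)=\sigma .
\]
\item Every pair in $T$ occurs in $\Omega(n)$ proper triples of $T$ with type in $\cA$.
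\item $\phi(T)=0$ for every $\cA$-labelling $\phi$.
\item Either $N\subseteq I$, or every type in $\cA$ has an entry $C$ with $(N,C,C^{-1})\in\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $\tau=(C_1,C_2,C_3)\in\cA$ we build sets $X_{\tau,i}\subseteq C_i$ to which Proposition \ref{HP} applies. Fix $g_1\in C_1$, $g_2\in C_1C_2$ and $g_0=g_3=1$. Identify $C_i$ with $N$ by $x\mapsto g_{i-1}xg_i^{-1}$. This turns the triples of type $\tau$ into the triples of $N$, and gives the elements of $X_{\tau,i}$ values in a copy $\Lambda_\tau$ of $N/N'\times\Z^2$. Put $\Lambda=\bigoplus_\tau\Lambda_\tau$.

A \emph{position} for $x\in C$ is a choice $\pi=(\tau,i,\pm)$ such that $C^{\pm1}$ is the $i$-th entry of $\tau$. Giving $x$ this position means putting $x^{\pm1}$ in $X_{\tau,i}$; then $x^{-1}$ has position $(\tau,i,\mp)$. Denote the resulting value by $\val_\pi(x)\in\Lambda$. This map is affine on $C$: the difference $\val_\pi(xb)-\val_\pi(x)$ depends only on $b\in N$, and is a homomorphism onto the torsion subgroup of $\Lambda_\tau$.

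\medskip
\noindent\emph{A random assignment.}
Fix a small $\delta>0$. A position is \emph{good} for $x\in T$ if $x^{\pm1}$ is the $i$-th entry of at least $\delta n$ proper triples of $T$ of type $\tau$. By (L2), every $x$ has a good position. There are only $O(n)$ improper triples. So, by Lemma \ref{unif}(3), all positions are good apart from those of $o(n)$ \emph{exceptional} pairs.

Give each exceptional pair a good position. For each other pair, independently, give a representative $x\in C$ the position $(\tau,i,\pm)$ with probability $\lambda_\tau/\sigma(C)$. These probabilities sum to $1$ by (L1). With high probability, the following hold.
\begin{itemize}
\item Each $X_{\tau,i}$ is uniform of density $\lambda_\tau$. Indeed, if $h$ is its indicator function minus the expectation of that function, then the right side of Lemma \ref{unif}(1) has expectation $O(1/n)$.
\item For each $x$ and each good position $(\tau,i,\pm)$ for $x$, there are $\Omega(n)$ corresponding triples whose other entries lie in the appropriate sets $X_{\tau,j}$. This follows from Chernoff's bound, applied to $\Omega(n)$ triples whose other pairs are distinct and not exceptional.
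\end{itemize}
Both properties survive if we change the positions of $o(n)$ nonexceptional pairs. Let $t\in\Lambda$ be the total value of all the sets $X_{\tau,i}$. Its integer coordinates are $o(n)$. It suffices to make $t=0$ by $o(n)$ such changes. Proposition \ref{HP} then applies to every $\tau$, and the resulting triples use each pair of $T$ exactly once.

\medskip
\noindent\emph{Correcting the value.}
A \emph{move} of kind $\kappa=(C,\pi,\pi')$ changes the position of some $x\in C$ from $\pi$ to $\pi'$. It adds $d_\kappa(x)=\val_{\pi'}(x)-\val_\pi(x)$ to $t$. Let $\Lambda_1$ be generated by all $d_\kappa(x)$, and let $\Lambda_0$ be generated by all $d_\kappa(x)-d_\kappa(x')$. In both cases $x,x'$ range over the whole coset $C$.

If a homomorphism $\chi\colon\Lambda\to\R/\Z$ vanishes on $\Lambda_1$, then $\phi(x)=\chi(\val_\pi(x))$ does not depend on $\pi$ and is an $\cA$-labelling. Thus $\chi(t)=\phi(T)=0$ by (L3). It follows that $t\in\Lambda_1$. Hence there are integers $m_\kappa$ with
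\begin{equation}\label{moves}
-t\equiv\sum_\kappa m_\kappa d_\kappa\pmod{\Lambda_0},
\end{equation}
where $d_\kappa$ is the common class of the $d_\kappa(x)$ modulo $\Lambda_0$.

The group $\Lambda_0$ contains twice every torsion element of $\Lambda$. This is trivial if $N\subseteq I$. Otherwise, take $\tau\in\cA$ and $\tau'=(N,C,C^{-1})$ as in (L4). The moves from $(\tau',1,+)$ to $(\tau',1,-)$ prove the assertion for $\Lambda_{\tau'}$. The moves of elements of $C$ between $\tau$ and $\tau'$ transfer it to $\Lambda_\tau$.

The integer coordinates of \eqref{moves} form a linear system with a fixed matrix and with right side $o(n)$. By the previous paragraph, adding twice an integer solution of the homogeneous system preserves \eqref{moves}. We may therefore assume that all $m_\kappa$ are $o(n)$. Adding equal amounts for a kind and its reverse, we may also assume that $m_\kappa\geq3$.

Each map $d_\kappa(x)$ is affine, and $\Lambda_0$ is the sum of the images of the linear parts. So \eqref{moves} gives $-t=\sum_\kappa s_\kappa$, where $s_\kappa$ is a sum of $m_\kappa$ values $d_\kappa(x)$. We realize the $s_\kappa$ in turn. The nonexceptional elements of $C$ which have position $\pi$, and whose pairs have not been moved, form a uniform set of positive density. Move any $m_\kappa-3$ of them. After translating $C$ to $N$, Lemma \ref{unif}(3) lets us choose three more, from distinct pairs, with any prescribed product. A suitable product makes the total change equal to $s_\kappa$.
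\end{proof}

\section{The existence of a $(G,\{2^f,3^e\},3,1)$-DF over a large group $G$}\label{sec:DF}

This section is devoted to the following result. After three lemmas, its proof is divided among Sections \ref{sec:crit}--\ref{sec:m1}.

\begin{theorem}\label{main:2}
Let $G$ run through a sequence of groups satisfying $(b)$--$(d)$ in which the index of $I\cap Z(G)$ tends to infinity. Then infinitely many of these groups have a $(G,\{2^f,3^e\},3,1)$-DF.
\end{theorem}

We begin by describing the involutions.

\begin{lemma}\label{structure}
Let $|G|\to\infty$. After passing to a subsequence, there are normal subgroups $N$ with a fixed quotient $\Gamma=G/N$, a fixed set $J\subseteq\Gamma$ and a fixed integer $m\geq1$ such that:
\begin{enumerate}
\item $I\cap C$ is uniform of density $1/m$ for $C\in J$, and has size $o(|N|)$ for $C\notin J$;
\item if $m=1$, then every coset in $J$ is contained in $I$;
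\item every element has at most $(1/m+o(1))|N|$ square roots in each coset;
\item if $J=\Gamma$, then $G$ is a $2$-group and $|G^2|=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|I|=o(|G|)$, take $N=G$, $J=\emptyset$ and $m=1$. Otherwise we may assume that $|I|\geq\varepsilon|G|$ for a fixed $\varepsilon>0$. By the Frobenius--Schur formula, $|I|$ is at most the sum of the irreducible character degrees. By the Cauchy--Schwarz inequality, $G$ therefore has at least $\varepsilon^2|G|$ conjugacy classes. Take $K$ from Theorem \ref{neumann}. Replacing $K$ by $C_K(K')$, we may assume that $K'$ is central in $K$.

For a character $\lambda$ of $K'$ and for $t\in G$, define the subgroups
\[
R_\lambda=\{k\in K:\lambda([k,l])=1\text{ for all }l\in K\},\qquad K_t=\{k\in K:k^tk\in K'\}.
\]
The second depends only on $tK$. We may assume that $G/K$ and $K'$ are fixed groups, and that each of these subgroups has index in $K$ either bounded or tending to infinity. The $\lambda$ for which the index is bounded form a group $L$. Let $K_0\leq K'$ be the intersection of their kernels, and put $m=|K_0|=|K'|/|L|$.

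Put $q_t(k)=k^tk=t^{-2}(tk)^2$. For $k,l\in K_t$ we have
\begin{equation}\label{quad}
q_t(kl)=q_t(k)q_t(l)[k,l].
\end{equation}
Choose a representative $t$ of each coset of $K$, with $t\in I$ whenever possible. If $[K:K_t]$ is bounded and $\lambda\in L$, then $\lambda\circ q_t$ is a homomorphism on $K_t\cap R_\lambda$ with bounded image. Let $N$ be the largest normal subgroup of $G$ contained in $K$ and in all these kernels. It has bounded index. By \eqref{quad}, these functions $\lambda\circ q_t$ are constant on the cosets of $N$ in $K_t$.

Now let $\lambda\notin L$, and let $s\in G$ be any element with $[K:K_s]$ bounded. For $k\in K_s$, consider the function $h(a)=\lambda(q_s(ka))$ on $N$. We claim that $\|h\|=o(1)$. By \eqref{quad}, the average $\E_ah(ag)\overline{h(a)}$ vanishes unless $g$ belongs to
\[
R^*=\{g\in N:\lambda([a,g])=1\text{ for all }a\in N\}.
\]
Each $g\in R^*$ defines a character $\lambda([\,\cdot\,,g])$ of $K/N$, so $[R^*:R^*\cap R_\lambda]\leq[K:N]$. Thus $[N:R^*]\to\infty$, and Lemma \ref{unif}(1) proves the claim.

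The indicator function of $q_s(k)=1$ on $K_s$ is the average of $\lambda(q_s(k))$ over all $\lambda$. The elements of $sN$ with the same square as $s$ are the $sk$ with $k\in N\cap K_s$ and $q_s(k)=1$. Their density is $o(1)$ if $[K:K_s]\to\infty$, and is at most $1/m+o(1)$ otherwise, by the claim. This proves (3).

Let $J$ consist of the cosets $tkN$ for which $t\in I$ is a chosen representative, $[K:K_t]$ is bounded, $k\in K_t$ and $q_t(k)\in K_0$. We may assume that $\Gamma$ and $J$ are fixed. The same expansion proves (1), since the terms with $\lambda\in L$ contribute $1/m$ when $q_t(k)\in K_0$ and $0$ otherwise.

Every element of a coset in $J$ has its square in $K_0$, which gives (2). If $J=\Gamma$, then $G^2\leq K_0\leq K'\leq G^2$, so $|G^2|=m$ and $G/K'$ is a $2$-group. The nilpotent group $K$ is then a $2$-group, and so is $G$.
\end{proof}

The next two lemmas will be used to check (L1) and (L3). The first is a weighted form of the pairing argument in \cite[Lemma 4.3]{LWZ}.

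\begin{lemma}\label{weights}
Let $\sigma\colon\Gamma\to[0,1]$ be invariant under inversion, and let $\cA$ consist of all triples in its support. Then \textup{(L1)} holds in each of the following cases:
\begin{enumerate}
\item $\sigma$ takes values in $\{0,1\}$ and has fewer than $|\Gamma|/4$ zeros;
\item $\sigma\geq1/2$, and $\sigma$ is not the function equal to $1/2$ on a subgroup of index $2$ and to $1$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in the space of inversion-invariant real functions on the support of $\sigma$. It suffices to show that $\sigma$ is interior to the cone generated by the functions in (L1). If it is not, there is a nonzero $w$ in this space such that $\sum\sigma w\leq0$ and $w(x)+w(y)+w(z)\geq0$ on $\cA$. The minimum of $w$ is negative, so we may assume that it is $w(z)=-1$. Extend $w$ by zero, and consider the permutation $a\mapsto a^*=(za)^{-1}$ of $\Gamma$.

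If $a$ and $a^*$ are both in the support, then $w(a)+w(a^*)\geq1$. Since $w\geq-1$, for every $a$ we get
\[
\sigma(a)w(a)+\sigma(a^*)w(a^*)\geq2\min\{\sigma(a),\sigma(a^*)\}-\max\{\sigma(a),\sigma(a^*)\}.
\]
In case (1) the right sides have positive sum, a contradiction. In case (2) they are nonnegative, so both sides vanish for all $a$. Then $\{\sigma(a),\sigma(a^*)\}=\{1/2,1\}$ for all $a$, and $w=-1$ wherever $\sigma=1$. The set where $\sigma=1$ thus has size $|\Gamma|/2$ and contains no triple. By Remark \ref{free}, $\sigma$ is the excluded function.
\end{proof}

A \emph{parity map} is a homomorphism $G\to\frac12\Z/\Z$. A labelling is \emph{standard} if it is the sum of a constant $\theta$ with $3\theta=0$ and the restriction of a parity map.

\begin{lemma}\label{standard}
If $|D|>3|G|/4$ and $\cA$ consists of all triples in the support of $\sigma$, then every $\cA$-labelling $\phi$ is standard.
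\end{lemma}
\begin{proof}
Join $g$ to $h$ if $g^{-1}h\in D$, and label this edge by $\phi(g^{-1}h)$. Every triangle has sum zero, and any four vertices have a common neighbour. For mutually adjacent $a,b,c,d$, the combination $abc+abd-acd-bcd$ of triangles shows that $2\phi$ agrees on $ab$ and $cd$. So $2\phi$ is constant on the edges among any five mutually adjacent vertices, and hence on each triangle. Two edges with a common end lie in triangles sharing an edge. Thus $2\phi$ is a constant $\gamma$ with $3\gamma=0$.

Subtracting the constant $-\gamma$ from $\phi$, we may assume that $2\phi=0$. A common neighbour of its four vertices lets us replace any walk of length $3$ by a walk of length $2$ with the same ends and the same sum. Hence all closed walks have sum zero. The sum along a walk from $1$ to $g$ is therefore well defined, and it is a parity map extending $\phi$.
\end{proof}

We now start the proof of Theorem \ref{main:2}. Apply Lemma \ref{structure}, and put
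\[
n=|N|,\qquad \sigma=1-\frac1m1_J,\qquad \alpha=\frac{|J|}{m|\Gamma|}=\lim\frac{|I|}{|G|}.
\]
The set $J$ is invariant under inversion and conjugation. Moreover $S\subseteq D$, $G\setminus D\subseteq I$, and $S\cap C$ is uniform of density $\sigma(C)$ for each coset $C$. A bar denotes the image in $\Gamma$.

Let $T_0$ be obtained from $S$ by deleting the pairs of $e$ subgroups of order $3$, with $e$ as in $(b)$. We must show that $T_0$ is decomposable. Its number of pairs is divisible by $3$, and by $(c)$ every parity map has sum zero on it. Thus $\phi(T_0)=0$ for every standard labelling.

Two remarks apply to all the cases below. First, for a fixed $x\in S$, all but $O(1)$ improper triples $(x,y,z)$ of $S$ have $y=z$, that is, $y^2=x^{-1}$. Since $x\neq x^{-1}$, at most half of any symmetric set satisfies this equation. Second, in every case $\cA$ will contain $(N,C,C^{-1})$ for some entry $C$ of each of its types, unless $N\subseteq I$. So (L4) needs no further mention.

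We say that the sequence is \emph{critical} if $\alpha\geq1/4$ and $J$ is contained in a subgroup of index $2$ of $\Gamma$.

\subsection{The critical case}\label{sec:crit}

Here the inequality $(d)$ is asymptotically tight, and almost no triple can lie inside the subgroup.

\begin{prop}\label{critical}
If the sequence is critical, then $T_0$ is decomposable for large $n$.
\end{prop}
\begin{proof}
Let $M\geq N$ have index $2$ in $G$, with $J\subseteq\bar M$. Then $|S\setminus M|=(1/2+o(1))|G|$ and $|S\cap M|=(1/2-\alpha+o(1))|G|$. So $(d)$ forces $\alpha=1/4$. Put $D_0=D\cap M$. Either $m=2$ and $D_0=M$, or $m=1$ and $|D_0|=|M|/2$.

We first remove the surplus of $M$. By $(c)$ and $(d)$, the number
\[
s=\tfrac12|S\cap M|-\tfrac14|S\setminus M|
\]
is a nonnegative integer. Also $s=o(n)$ and $s\equiv e\pmod 3$. If $\bar D_0$ contains a triple, then $S\cap M$ contains $\Omega(n^2)$ proper triples, and we can greedily remove $(s-e)/3$ disjoint ones from $T_0\cap M$.

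If $\bar D_0$ contains no triple, then $m=1$. By Remark \ref{free}, $M\setminus D_0\subseteq I$ is then a normal subgroup of index $4$ in $G$. If the quotient is cyclic, then $G\setminus M\subseteq S$ and $|S\cap M|\leq|G|/4$, so $s=0$. If it is not cyclic, apply $(d)$ to the three subgroups of index $2$ containing $M\setminus D_0$. This shows that
\begin{equation}\label{equal}
\text{the three nontrivial cosets contain equally many elements of }S,
\end{equation}
and again $s=0$.

In all cases we are left with a set $T$ such that $|T\setminus M|=2|T\cap M|$ and $|S\setminus T|=o(n)$. Every parity map still has sum zero on $T$. We apply Theorem \ref{lift} to $T$, with $\cA$ the set of triples $(C_1,C_2,C_3)$ such that $C_1\in\bar D_0$ and $C_2,C_3\notin\bar M$.

The weights $\sigma(C_1)/|\Gamma|$ satisfy (L1), because $\sigma$ has sum $|\Gamma|/4$ on $\bar M$. Almost all elements outside $M$ lie in $T$. Thus $x\in T\cap M$ forms a proper triple with at least $(1/2-o(1))|M|$ elements outside $M$, and $x\in T\setminus M$ forms one with almost every element of $T\cap M$. This proves (L2).

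For (L3), let $\phi$ be an $\cA$-labelling. For $u\in D_0$ and $a\notin M$ we have
\begin{equation}\label{reflect}
\phi(ua)=\phi(au)=-\phi(u)-\phi(a).
\end{equation}
Let $B$ be the normal subgroup generated by $D_0D_0$; its index in $M$ is at most $2$. By \eqref{reflect}, there is a homomorphism $\psi\colon B\to\R/\Z$ with $\phi(ab)=\phi(a)+\psi(b)$ for all $a\notin M$ and $b\in B$. Replacing $a$ by $ab$ in the equation $\phi(ua)=-\phi(u)-\phi(a)$ gives $2\psi=0$. Taking inverses then gives $\phi(ba)=\phi(a)+\psi(b)$, so $\psi$ is invariant under conjugation by $G$. Using \eqref{reflect} once more, we get
\[
\phi(gb)=\phi(g)+\psi(b)\qquad\text{whenever } g,gb\in D \text{ and } b\in B.
\]

If $g^2\in B$, then $\psi(g^2)=0$. For $g\in D$ this follows from $\phi(g)=\phi(g^{-1})$, and for $g\notin D$ we have $g^2=1$. Since $|G/B|\leq4$, the group $G/\ker\psi$ is therefore the direct product of $B/\ker\psi$ and a copy of $G/B$. So $\psi$ extends to a parity map. Subtracting this map, we may assume that $\phi$ is constant on the intersection of $D$ with each coset of $B$.

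If $\phi$ has a constant value $\theta$ outside $M$, then it equals $-2\theta$ on $D_0$, and $\phi(T)=0$. This covers the cases where $G/B$ is cyclic. Suppose that $G/B\cong\Z_2^2$, and let $\theta_1,\theta_2$ be the values of $\phi$ on the two cosets outside $M$. Now $D_0$ is either $B$ or $M\setminus B$.

If $D_0=B$, then \eqref{reflect} gives $2\theta_1=2\theta_2$, and subtracting a parity map reduces to the case $\theta_1=\theta_2$. If $D_0=M\setminus B$, then $T=S$ and $\phi=-\theta_1-\theta_2$ on $D_0$. Hence $\phi(T)=0$ by \eqref{equal}.
\end{proof}

\subsection{Case $m\geq2$}

\begin{prop}\label{m2}
If the sequence is not critical and $m\geq2$, then $T_0$ is decomposable for large $n$.
\end{prop}
\begin{proof}
Here $D=G$, and we let $\cA$ consist of all triples of $\Gamma$. The function excluded in Lemma \ref{weights}(2) would make the sequence critical, so (L1) holds. Lemma \ref{standard} gives (L3).

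For (L2), fix $x\in S$ and put $z=(xy)^{-1}$. We need $\Omega(n)$ elements $y$ with $y,z\in S$ and $y\neq z$. Suppose first that some coset $C$ is not in $J$, and let $y$ range over $C$. Then $z$ ranges over a coset $C'$. If $C'\neq C$, then $y\neq z$, and at most $(1/2+o(1))n$ choices give $y\in I$ or $z\in I$. If $C'=C$, then $o(n)$ choices give $y\in I$ or $z\in I$, and at most $(1/2+o(1))n$ give $y=z$, by Lemma \ref{structure}(3).

Suppose now that $J=\Gamma$. By Lemma \ref{structure}(4), $G$ is a $2$-group and $m=|G^2|$. If $m\geq4$, each of the events $y\in I$, $z\in I$ and $y=z$ has probability at most $1/4+o(1)$, which is enough.

Finally let $m=2$. Then $x^{-1}$ is not a square, so $y\neq z$. For $y\in S$, we have $xy\in S$ exactly when $y\notin C_G(x)$. If $x$ is not central, its centralizer has index $2$, and Lemma \ref{unif}(4) provides $(1/4+o(1))|G|$ suitable elements $y$. If $x$ is central, multiplication by $x$ interchanges $I$ and $S$. Then $|S|/2$ is a power of $2$, while $G$ has no element of order $3$. This contradicts $(b)$.
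\end{proof}

\subsection{Case $m=1$}\label{sec:m1}

\begin{prop}\label{sparse}
If $m=1$ and $\alpha<1/4$, then $T_0$ is decomposable for large $n$.
\end{prop}
\begin{proof}
Let $\cA$ consist of all triples in the support of $\sigma$. Lemmas \ref{weights}(1) and \ref{standard} give (L1) and (L3). Each $x\in S$ is the first entry of at least $|G|-2|I|$ triples of $S$, and at most $|G|/2+O(1)$ of them are improper. This gives (L2).
\end{proof}

It remains to treat a noncritical sequence with $m=1$ and $\alpha\geq1/4$. A coset $tN\in J$ lies in $I$, so conjugation by any of its elements inverts $N$. Hence $N$ is abelian, and all cosets in $J$ lie in a single coset $tF$ of the normal subgroup $F=C_G(N)$. In particular $[G:F]\leq4$.

If $F=G$, then $N\leq I\cap Z(G)$, contrary to the hypothesis of Theorem \ref{main:2}. If $[G:F]=4$, or if $[G:F]=2$ and $t\in F$, then $tF$ lies in a subgroup of index $2$ containing $F$, and the sequence is critical. The next two propositions deal with the remaining possibilities.

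\begin{prop}\label{index3}
If $[G:F]=3$, then $T_0$ is decomposable for large $n$.
\end{prop}
\begin{proof}
Here $t\in F$, so $N\subseteq I$ and $J\subseteq\bar F$. Let $\cA$ consist of the triples with first entry in $\bar F\setminus J$ and the other two outside $\bar F$, together with the triples lying outside $\bar F$.

Give the triples of the first kind equal weights, chosen so that the sum in (L1) is $1$ on $\bar F\setminus J$. Outside $\bar F$ this sum is then the constant $|\bar F\setminus J|/|\bar F|<1$. Equal weights on the triples of the second kind complete (L1).

Almost all elements outside $F$ lie in $T_0$. For $x\in T_0\cap F$, almost every $y\notin F$ gives a proper triple. For $x\in T_0\setminus F$, take $y\in xF$. A solution of $y^2=x^{-1}$ commutes with $x$, and $x$ does not centralize $N$. So at most half of these $y$ are solutions. This proves (L2).

Let $\phi$ be an $\cA$-labelling and let $P$ be a nontrivial coset of $F$. For $x,y\in P$ and $b\in F$ we have $\phi(xb)+\phi(b^{-1}y)=\phi(x)+\phi(y)$. Hence there is a homomorphism $\psi$ on $F$ with $\phi(xb)=\phi(bx)=\phi(x)+\psi(b)$ for all $x\in P$, and $\psi$ is invariant under conjugation by $G$.

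If there is some $u\in D\cap F$, then $\phi(u)+2\phi(x)+\psi(u)=0$ for all $x\in P$, and so $2\psi=0$. Otherwise $F\subseteq I$, and again $2\psi=0$. Thus $G/\ker\psi$ is cyclic of order $3$ or $6$, and $\psi$ extends to a parity map. After subtracting it, $\phi$ has a constant value $\theta$ on $P\cup P^{-1}$, with $3\theta=0$. On $D\cap F$ its value is $-2\theta=\theta$. So $\phi$ is standard, and (L3) holds.
\end{proof}

\begin{prop}\label{index2}
If $[G:F]=2$ and $t\notin F$, then $T_0$ is decomposable for large $n$.
\end{prop}
\begin{proof}
Put $X=\Gamma\setminus(\bar F\cup J)$. Let $\cA$ consist of the triples in $\bar F$ and the triples in $\bar F\times X\times X$. If $X=\emptyset$, then (L1) follows from Lemma \ref{weights} applied to $\bar F$.

Otherwise, give weight $1/(4|X|)$ to each triple of the second kind. The sum in (L1) is then $1$ on $X$. At $u\in\bar F$ it is $r(u)/(2|X|)\leq1/2$, where $r(u)$ counts the $(x,y)\in X^2$ with $xy=u$. Lemma \ref{weights}(2), applied to $1-r/(2|X|)$ on $\bar F$, completes (L1) unless $r$ equals $|X|$ on a subgroup $F_0$ of index $2$ in $\bar F$ and vanishes elsewhere. In that event $X$ is both a left and a right coset of $F_0$. So $F_0$ is normal in $\Gamma$, and $J$ is a coset of order $2$ in the group $\Gamma/F_0$ of order $4$. The sequence would then be critical.

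Almost all elements of $F$ lie in $T_0$. Thus $x\in T_0\cap F$ forms a proper triple with at least $(1/2-o(1))|F|$ elements of $F$. If $x\in T_0\setminus F$, then $X\neq\emptyset$, and $x$ forms a proper triple with almost every element of the coset $x^{-1}N$. This proves (L2).

Let $\phi$ be an $\cA$-labelling. Since $3\phi(1)=0$, we may subtract a constant and assume that $\phi(1)=0$. The triples $(1,x,x^{-1})$ give $2\phi=0$, and $\phi$ is a homomorphism on $F$. It vanishes on every square $x^2$: if $x\in D$, use the triple $(x^{-2},x,x)$, and if $x\notin D$, then $x^2=1$. Hence $\phi|_F$ extends to a parity map. After subtracting it, $\phi$ vanishes on $F$ and is constant on $D\setminus F$. It is then the restriction of another parity map, and (L3) holds.
\end{proof}

This completes the proof of Theorem \ref{main:2}.

\section{Proofs of Theorems \ref{main} and \ref{products}}\label{sec:proof}

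\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{nec}. Put $Z=I\cap Z(G)$. By Theorems \ref{DF} and \ref{main:2}, there is a constant $c_0$ such that $(a)$--$(d)$ are sufficient whenever $[G:Z]\geq c_0$. Indeed, counterexamples of unbounded index would form a sequence contradicting Theorem \ref{main:2}.

Suppose that $[G:Z]<c_0$, and let $H$ be generated by a transversal of $Z$. By Schreier's lemma, the elementary abelian group $H\cap Z$ has fewer than $c_0^2$ generators. So $|H|<c:=c_02^{c_0^2}$. If $E$ is a complement to $H\cap Z$ in $Z$, then $G=H\times E$, and $G$ is one of the excluded groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Suppose that $H\times\Z_2^k$ has a DF. Its deleted subgroups of order $3$ lie in $H$ and define $O$. Projecting its triples to $H$ gives a multiset $\cM$ satisfying (1). If the pair of $a\in S(H)$ is not in $O$, then the pair of $(a,1)$ occurs in a proper triple. The other two entries of that triple have the same component in $\Z_2^k$, so their components in $H$ are distinct. This gives (2).

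Conversely, suppose that $O$ and $\cM$ exist for some $k$. Take $4^j$ copies of $\cM$, and add $(4^j-1)/3$ copies of $(a,a,a)$ for one element $a$ of each pair in $O$. The resulting multiset $\cM_j$ satisfies (1) and (2) for $k+2j$.

Let $j\to\infty$. We apply Theorem \ref{lift} to $G=H\times N$ with $N=\Z_2^{k+2j}$ and $\sigma=1_{S(H)}$. Here $T$ is obtained from $S(G)$ by deleting the pairs in $O$, and $\cA$ is the set of triples appearing in $\cM_j$. Their multiplicities, divided by $|N|$, converge to positive weights satisfying (L1). Condition (L4) holds because $N\subseteq I$.

An element $(a,x)\in T$ with $x\neq1$ gives $|N|-O(1)$ proper triples above any triple of $\cA$ in which its pair occurs. For $x=1$ the same is true above the triple provided by (2). This proves (L2).

If $\phi$ is an $\cA$-labelling, then each map $x\mapsto\phi(a,x)-\phi(a,1)$ is a homomorphism on $N$. Its sum over $N$ is zero once $|N|\geq4$. By (1), $\phi(T)$ is therefore the sum of $\phi(a,1)+\phi(b,1)+\phi(c,1)$ over all $(a,b,c)\in\cM_j$, which is zero. This proves (L3), so $H\times\Z_2^{k+2j}$ has a DF for all large $j$.

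Apply this, for each parity, to the least $k$ of that parity for which $O$ and $\cM$ exist, if there is one. Together with Theorem \ref{DF}, this proves the criterion for all large $k$. It also proves the last assertion, since for $k\geq1$ condition $(a)$ depends only on $H$ and the parity of $k$.
\end{proof}

\begin{example}\label{ex}
Let $r$ be large and even. The wreath product $\Z_2^r\wr\Z_2$ and the extraspecial group $2^{1+2r}_+$ both have order $2\cdot4^r$ and $f=4^r+2^r-1$ involutions. For both, $v<3f$, $f\equiv1\pmod6$, and $|S|/2=2^{r-1}(2^r-1)$ is divisible by $3$.

In the wreath product, $S$ is a union of cosets of the centre. The centre has order $2^r$ and equals the derived subgroup, so $(c)$ holds. However, the base group has index $2$ and is disjoint from $S$. So $(d)$ fails and the group is not pyramidal.

In the extraspecial group, squaring is a nondegenerate quadratic form $Q$ on $\mathbb F_2^{2r}$. For each nonzero linear form $\ell$, the number of solutions of $Q=\ell=1$ is even and equals $(1/4+o(1))4^r$. So $(c)$ and $(d)$ hold, and the group is pyramidal by Theorem \ref{main}. By Theorem \ref{abelian}, no abelian group attains these parameters.
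\end{example}

\begin{rem}
The hypothesis on $I\cap Z(G)$ in Theorem \ref{main:2} was used only when $m=1$ and $\alpha\geq1/4$. Hence, if $|I(H)|<|H|/4$, conditions $(a)$--$(d)$ also characterize the pyramidal groups $H\times\Z_2^k$ for large $k$. For the finitely many other groups $H$ with $|H|<c$, we do not know whether the criterion of Theorem \ref{products} always reduces to $(a)$--$(d)$.
\end{rem}

\end{document}
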